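\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mh}{\mathcal H}
\newcommand{\mk}{\mathcal K}
\newcommand{\ml}{\mathcal L}
\newcommand{\mo}{\mathcal O}
\newcommand{\mx}{\mathcal X}
\newcommand{\ov}{\overline}
\newcommand{\CC}{\mathop{CC}\nolimits}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sw}{Sw}

\title{Wild ramification, \'etale coverings,\\ and the characteristic cycles of constructible sheaves}
\author{Claude}
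\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of H.~Kato: two constructible complexes on a smooth variety which have the same wild ramification at a point have the same characteristic cycle near that point. The original proof goes through an $\ell$-independence theorem for nearby cycles, obtained from semi-stable alterations and a weight spectral sequence. We need none of these. The main observation is that a finite \'etale covering of the source multiplies the characteristic cycle of a proper direct image by its degree. Together with Artin induction and a pencil of cubics, this reduces the theorem to that of Deligne and Illusie on Euler characteristics.
\end{abstract}

\section{Introduction}\label{intro}
Let $X$ be a smooth variety over a perfect field $k$ of characteristic $p>0$, and let $\Lambda$ and $\Lambda'$ be finite fields of characteristics different from $p$. Building on Beilinson's singular support \cite{B}, Saito \cite{S} attached to every constructible complex $\mf$ of $\Lambda$-modules on $X$ a cycle $\CC(\mf)$ on $T^*X$, its characteristic cycle. It is characterized by the Milnor formula
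\begin{equation}\label{Milnor}
-\dimtot R\phi_u(\mf,f)=(\CC(\mf),df)_u
\end{equation}
for the vanishing cycles at an isolated characteristic point $u$ of a function $f$.

Deligne and Illusie \cite{I} showed that the Euler characteristic of a sheaf depends only on its wild ramification. Saito and Yatagawa \cite[Theorem 0.1]{SY} obtained the same conclusion for the characteristic cycle. In both results the hypothesis concerns a whole compactification over $k$. Kato \cite{K} then proved a statement whose hypothesis concerns a single point. We recall his condition. By a \emph{$p$-element} of a finite group we mean an element of $p$-power order, the identity included.

\begin{defn}[{\cite[Definition 6.1, Lemma 6.2]{K}, cf.\ \cite[Definition 5.1]{SY}}]\label{swr}
Let $S$ be an excellent noetherian $k$-scheme and $T$ a separated $S$-scheme of finite type. Let $\mf$ and $\mf'$ be constructible complexes on $T$ with coefficients in $\Lambda$ and $\Lambda'$. They \emph{have the same wild ramification over $S$} if $T$ has a finite partition into connected normal locally closed subschemes $U$, each of which admits
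\begin{itemize}
\item a Galois \'etale covering $V\to U$, with group $G$, on which all $\mh^i(\mf)$ and $\mh^i(\mf')$ become constant, and
\item a normal proper $S$-scheme $\ov U$ containing $U$ as a dense open subscheme,
\end{itemize}
with the following property. Put $M=\sum_i(-1)^i\Gamma(V,\mh^i(\mf))$, define $M'$ in the same way from $\mf'$, and let $Y$ be the normalization of $\ov U$ in $V$. Then
\begin{equation}\label{fix}
\dim_\Lambda M^g=\dim_{\Lambda'}(M')^g
\end{equation}
for every $p$-element $g\in G$ which fixes a geometric point of $Y$.
\end{defn}

The purpose of this article is to give a simpler proof of the following theorem.

\begin{thm}[{Kato, \cite[Theorems 1.2 and 8.2]{K}}]\label{main}
Let $X$ be a smooth variety over $k$, and let $\mf$ and $\mf'$ be constructible complexes on $X$ with coefficients in $\Lambda$ and $\Lambda'$. Let $x$ be a point of $X$, and $X_{(\bar x)}$ the strict localization at a geometric point over $x$. Suppose that the restrictions of $\mf$ and $\mf'$ to $X_{(\bar x)}$ have the same wild ramification over $X_{(\bar x)}$. Then $\CC(\mf|_W)=\CC(\mf'|_W)$ for some open neighborhood $W$ of $x$.
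\end{thm}

This is the general form \cite[Theorem 8.2]{K}. The statement \cite[Theorem 1.2]{K} is the case where $\mf$ and $\mf'$ are extensions by zero of locally constant sheaves on an open subscheme. Our proof rests on the following property of direct images.

\begin{prop}[Proposition \ref{mult}]\label{mult intro}
Suppose that $k$ is algebraically closed. Let $\pi:Z\to X$ be a proper morphism to a smooth variety, and $q:Z'\to Z$ a finite \'etale morphism of degree $d$. For every constructible complex $\mk$ on $Z$, we have
\[
\CC(R(\pi q)_*q^*\mk)=d\cdot\CC(R\pi_*\mk).
\]
\end{prop}

Before describing our argument, we recall that of \cite{K}. There Theorem \ref{main} is deduced from a comparison of the stalks of nearby cycles \cite[Theorem 1.3]{K}. Brauer theory for profinite groups expresses these stalks through the traces of pairs $(g,\sigma)$, with $\sigma$ in the wild inertia group, on the $\ell$-adic nearby cycles of $V$. One must then show that the traces are integers independent of $\ell$, and that they vanish when $g$ has no fixed point. This is \cite[Proposition 5.2]{K}. Its proof is an induction on the dimension, using de Jong's equivariant semi-stable alterations and a version of the weight spectral sequence. It ends in a reduction to the same two assertions over a field \cite[Lemma 5.1]{K}, which are the ones behind the theorem of Deligne and Illusie.

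We reach the case of a field directly, in three steps.
\begin{enumerate}
\item If a $p$-element $g$ has no fixed point on $Y$, then $Y/\langle g^p\rangle\to Y/\langle g\rangle$ is \'etale of degree $p$. By Proposition \ref{mult intro}, the virtual representation
\begin{equation}\label{Ng}
N_g=p\cdot\Lambda[G/\langle g\rangle]-\Lambda[G/\langle g^p\rangle]
\end{equation}
has characteristic cycle zero.
\item By Artin induction, adding a rational combination of these $N_g$ to $M$ makes (\ref{fix}) true for \emph{all} $p$-elements of $G$.
\item This stronger condition no longer mentions a compactification. Hence it gives equal Euler characteristics after every pullback, and therefore equal characteristic cycles.
\end{enumerate}
Proposition \ref{mult intro} itself comes from the theorem of Deligne and Illusie, applied on a fiber of $\pi$ to each slope component of the vanishing cycles.

The first two steps are the contribution of this article. The third is due to Saito and Yatagawa \cite[Proposition 3.4]{SY}. We include a shortened version of their argument, so that their theorem on characteristic cycles is not assumed. Apart from the basic theory of characteristic cycles and of vanishing cycles, we thus use only the theorem of Deligne and Illusie and the Grothendieck--Ogg--Shafarevich formula. Kato's theorem on nearby cycles, which also holds in mixed characteristic, is neither used nor reproved.

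We mention some related work. Quotients by cyclic $p$-subgroups are used in \cite[Lemma 3.9]{Kc} to study restrictions to curves. Guignard \cite{Gu} proved the independence of $\ell$ of characteristic cycles for compatible families. Push-forward formulas for characteristic cycles are studied in \cite{A} and \cite{SXY}; Proposition \ref{mult intro} is much more elementary and does not depend on them.

Section \ref{prelim} states the results which we quote. Proposition \ref{mult intro} is proved in Section \ref{cover}, and the third step in Section \ref{pencil}. Section \ref{proof} contains the Artin induction and the proof of Theorem \ref{main}.

\paragraph{Conventions}
\begin{itemize}
\item A variety is a separated $k$-scheme of finite type. Constructible complexes are bounded. Dimensions, ranks and Swan conductors of complexes are alternating sums, and $\dimtot=\dim+\Sw$.
\item A virtual representation of a finite group $G$ is an element of the Grothendieck group of finite $\Lambda[G]$-modules. For a $p$-element $g$ the functor $M\mapsto M^g$ is exact, so $\dim M^g$ is defined for virtual $M$. For virtual representations $M$ over $\Lambda$ and $M'$ over $\Lambda'$, we write $M\sim M'$ if (\ref{fix}) holds for all $p$-elements $g\in G$.
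\item Given a $G$-torsor $V\to U$, we write $\ml_M$ for the locally constant sheaf on $U$ attached to a representation $M$. For $M=M_1-M_2$ virtual, we put $\ml_M=\ml_{M_1}\oplus\ml_{M_2}[1]$. We only use additive invariants of $\ml_M$, and these depend on $M$ alone.
\end{itemize}

\section{Preliminary on characteristic cycles and Euler characteristics}\label{prelim}
In Sections \ref{prelim}--\ref{pencil}, the field $k$ is algebraically closed.

Let $X$ be a smooth variety of pure dimension $n$, and $C\subset T^*X$ a closed conical subset. A pair of morphisms $h:W\to X$ and $f:W\to B$ of smooth varieties is \emph{$C$-transversal} at a closed point $w$ if the equation $h^*\xi=f^*\omega$ in $T^*_wW$, with $\xi\in C_{h(w)}$ and $\omega\in T^*_{f(w)}B$, implies $\xi=0$ and $\omega=0$. This is an open condition on $w$. A constructible complex $\mf$ is \emph{micro-supported} on $C$ if $f$ is locally acyclic relatively to $h^*\mf$ whenever $(h,f)$ is everywhere $C$-transversal \cite[1.2, 1.3]{B}. This remains true when $C$ is enlarged.

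\begin{thm}[{\cite[Theorem 1.3]{B}, \cite[Theorems 5.9 and 5.18]{S}}]\label{cc}
Every constructible complex $\mf$ on $X$ is micro-supported on some $C$ of pure dimension $n$. There is a unique $\Z$-linear combination $\CC(\mf)$ of the irreducible components of $C$ which satisfies (\ref{Milnor}) for every \'etale morphism $h:W\to X$, every morphism $f$ from $W$ to a smooth curve, and every closed point $u\in W$ outside which $(h,f)$ is $C$-transversal. It does not depend on $C$.
\end{thm}

The characteristic cycle is additive in distinguished triangles and commutes with \'etale pullback. For a closed immersion $i:X\to X_1$ of smooth varieties, $\CC(i_*\mf)$ is, up to a sign depending only on the codimension, the inverse image of $\CC(\mf)$ by the surjection $X\times_{X_1}T^*X_1\to T^*X$. In particular it determines $\CC(\mf)$. Over a perfect field, the formation of $\CC$ commutes with passing to an algebraic closure. For these formal properties, see \cite[Section 5]{S}.

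The other result we need is the theorem of Deligne and Illusie, in the form which allows two coefficient fields.

\begin{thm}[{\cite[Th\'eor\`eme 2.1]{I}, \cite[Proposition 0.2]{SY}}]\label{DI}
Let $\mg$ and $\mg'$ be constructible sheaves on a variety $T$, with coefficients in $\Lambda$ and $\Lambda'$. If they have the same wild ramification over $k$, then $\chi_c(T,\mg)=\chi_c(T,\mg')$.
\end{thm}

We use it only through two well-known special cases.

\begin{cor}\label{euler}
\begin{enumerate}
\item Let $V\to T$ be a $G$-torsor over a variety. If $M\sim M'$, then $\chi_c(T,\ml_M)=\chi_c(T,\ml_{M'})$.
\item Let $T$ be a proper variety and $q:T'\to T$ a finite \'etale morphism of degree $d$. Then $\chi(T',q^*\mg)=d\cdot\chi(T,\mg)$ for every constructible sheaf $\mg$ on $T$.
\end{enumerate}
\end{cor}
\begin{proof}
1. If $M$ and $M'$ are actual representations, Definition \ref{swr} is satisfied with any normal compactifications of the strata, and Theorem \ref{DI} applies. In general, $M+r\Lambda[G]$ and $M'+r\Lambda'[G]$ are classes of actual representations for large $r$, since every simple module occurs in the regular representation. Apply the first case to this pair and to the pair $\Lambda[G]\sim\Lambda'[G]$, and subtract.

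2. Partition $T$ into connected normal strata on which $\mg$ is locally constant, and compactify each stratum by normalizing its closure in $T$. The sheaf $q_*\Lambda$ is locally constant on these compactifications, so an element with a fixed geometric point acts trivially on its stalk. Thus $q_*q^*\mg=\mg\otimes q_*\Lambda$ and $\mg^{\oplus d}$ have the same wild ramification over $k$, and Theorem \ref{DI} applies.
\end{proof}

\section{\'Etale coverings and proper direct images}\label{cover}
We prove the relative version of Corollary \ref{euler}.2 announced in the introduction. The scheme $Z$ is allowed to have arbitrary singularities.

\begin{prop}\label{mult}
Let $\pi:Z\to X$ be a proper morphism to a smooth variety, $q:Z'\to Z$ a finite \'etale morphism of degree $d$, and $\mk$ a constructible complex of $\Lambda$-modules on $Z$. Then $\CC(R(\pi q)_*q^*\mk)=d\cdot\CC(R\pi_*\mk)$.
\end{prop}
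\begin{proof}
We use the uniqueness in Theorem \ref{cc}, for a subset $C$ on which both direct images are micro-supported. The hypotheses are preserved by \'etale base change on $X$. So it is enough to prove
\begin{equation}\label{dt}
\dimtot R\phi_u(R(\pi q)_*q^*\mk,f)=d\cdot\dimtot R\phi_u(R\pi_*\mk,f)
\end{equation}
for a morphism $f:X\to B$ to a smooth curve and a closed point $u\in X$.

Let $\Phi^i$ be the restriction of the sheaf of vanishing cycles $R^i\phi(\mk,f\pi)$ to the proper variety $Z_u=\pi^{-1}(u)$. The sheaves $\Phi^i$ are constructible and almost all zero \cite[Th\'eor\`eme 3.2]{fin}. Hence the continuous action on them of the inertia group of $B$ at $f(u)$ factors through a finite quotient $\Gamma$.

The upper ramification groups $\Gamma^r$, $r>0$, are normal $p$-subgroups. Write $\epsilon(H)\in\Lambda[\Gamma]$ for the average over a $p$-subgroup $H$, and put $e_0=\epsilon(\Gamma^{0+})$ and $e_r=\epsilon(\Gamma^{r+})-\epsilon(\Gamma^r)$ for $r>0$. These are central idempotents, almost all zero, and they define the slope decomposition \cite[Chapter 1]{Katz}. Thus every finite $\Lambda[\Gamma]$-module $L$ satisfies
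\[
\dimtot L=\sum_r(1+r)\dim e_rL.
\]

Vanishing cycles commute with proper direct image \cite[2.1.7]{van}, so there is an inertia-equivariant spectral sequence
\[
H^a(Z_u,\Phi^i)\Rightarrow R^{a+i}\phi_u(R\pi_*\mk,f).
\]
The function $\dimtot$ is additive in exact sequences, and $e_rH^a(Z_u,\Phi^i)=H^a(Z_u,e_r\Phi^i)$. Therefore
\[
\dimtot R\phi_u(R\pi_*\mk,f)=\sum_{i,r}(-1)^i(1+r)\,\chi(Z_u,e_r\Phi^i).
\]
As $q$ is \'etale, the vanishing cycles of $q^*\mk$ on $Z'_u$ are the sheaves $q^*\Phi^i$, with the induced action of $\Gamma$. The same computation gives
\[
\dimtot R\phi_u(R(\pi q)_*q^*\mk,f)=\sum_{i,r}(-1)^i(1+r)\,\chi(Z'_u,q^*e_r\Phi^i).
\]
Corollary \ref{euler}.2, applied to each sheaf $e_r\Phi^i$, now gives (\ref{dt}).
\end{proof}

\section{Comparing representations at all $p$-elements}\label{pencil}
This section treats the case where (\ref{fix}) holds with no restriction on fixed points. The result is contained in \cite[Theorem 0.1]{SY}, and we follow the strategy of \cite[Sections 2 and 3]{SY}. Since only one fiber of a pencil matters, the geometry reduces to a dimension count, which goes back to \cite{B}.

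\begin{lem}[{cf.\ \cite[Lemma 2.3]{SY}}]\label{cubic}
Let $X=\pp^n$ with $n\ge1$. Let $C\subset T^*X$ be a closed conical subset of pure dimension $n$, and $C_a$ an irreducible component. There exist cubic forms $F,F_1$ and a closed point $u$, with $F(u)=0$ and $F_1(u)\ne0$, such that:
\begin{enumerate}
\item $dF(v)\notin C$ for every closed point $v\ne u$ with $F(v)=0$;
\item for $f=F/F_1$, the covector $df(u)$ lies on $C_a$ and on no other component of $C$, and $df(v)\notin C$ for all $v\ne u$ near $u$.
\end{enumerate}
\end{lem}
Here $dF(v)$ is defined up to a nonzero scalar when $F(v)=0$.
\begin{proof}
Let $E$ be the vector space of cubic forms, and $N$ its dimension. The $1$-jets of a cubic at two distinct points $u,v$ can be prescribed arbitrarily. Indeed, if a linear form $l$ vanishes at $v$ but not at $u$, the cubics divisible by $l^2$ have zero jet at $v$ and realize every jet at $u$. Consider the closed subset
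\[
I=\{(v,F)\in X\times E\mid F(v)=0,\ dF(v)\in C\}.
\]
Its irreducible components $I_b$ correspond to the components $C_b$, and have dimension $n+N-(n+1)=N-1$. The triples $(u,v,F)$ with $u\ne v$ and $(u,F),(v,F)\in I$ form a variety of dimension at most $2n+N-2(n+1)=N-2$. Hence we can choose a closed point $(u,F)$ of $I_a$ which lies on no other $I_b$ and is the only point of $I$ above $F$. This gives 1.

The image $D$ of $I$ in $E$ is a closed cone different from $E$. Choose $F_1\notin D$ with $F_1(u)\neq0$. Then $F-tF_1\in D$ for only finitely many $t\in k$; otherwise $D$ would contain the span of $F$ and $F_1$. If $df(v)\in C$, then $(v,F-f(v)F_1)\in I$, so $f(v)$ is one of these finitely many values. For $v$ near $u$ this forces $f(v)=0$, and then $v=u$. Since $df(u)$ represents $dF(u)$, we obtain 2.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma 3.3]{SY}}]\label{line}
Let $\mk$ and $\mk'$ be constructible complexes on $\A^1$ with coefficients in $\Lambda$ and $\Lambda'$. Suppose that $\chi_c(T,\mk)=\chi_c(T,\mk')$ for every variety $T$ over $\A^1$. Then $\dimtot R\phi_0(\mk,\mathrm{id})=\dimtot R\phi_0(\mk',\mathrm{id})$.
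\end{lem}
\begin{proof}
We have $\dimtot R\phi_0(\mk,\mathrm{id})=\rk\mk-\dim\mk_0+\Sw_0\mk$, where $\rk$ is the generic rank. Taking for $T$ a closed point, we see that the first two terms agree for $\mk$ and $\mk'$.

Let $B\subset\A^1\setminus\{0\}$ be a dense open subscheme on which the cohomology sheaves of both complexes are locally constant. Choose a positive integer $m$ prime to $p$ and larger than all their slopes at $0$. Let $T\to B$ be the covering $y^p-y=t^{-m}$, where $t$ is the coordinate. The direct image of $\Lambda$ is $\Lambda\oplus\mathcal A$, where $\mathcal A$ has rank $p-1$, is unramified on $\pp^1\setminus\{0\}$, and has the single slope $m$ at $0$. Tensoring $\mk$ with $\Lambda\oplus\mathcal A$ therefore multiplies by $p$ its rank and its Swan conductors away from $0$. The conductor at $0$ becomes $\Sw_0\mk+(p-1)m\rk\mk$. By the Grothendieck--Ogg--Shafarevich formula \cite[X, Th\'eor\`eme 7.1]{sga5},
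\[
\chi_c(T,\mk)-p\,\chi_c(B,\mk)=(p-1)(\Sw_0\mk-m\rk\mk).
\]
The same formula holds for $\mk'$, whence $\Sw_0\mk=\Sw_0\mk'$.
\end{proof}

\begin{prop}\label{all}
Let $X$ be a smooth variety, $j:U\to X$ an immersion, and $V\to U$ a $G$-torsor. If $M\sim M'$, then $\CC(j_!\ml_M)=\CC(j_!\ml_{M'})$.
\end{prop}
\begin{proof}
The assertion is local, so we may embed $X$ as a closed subscheme of $\A^n$. Since $\A^n$ is open in $\pp^n$, the properties recalled after Theorem \ref{cc} allow us to replace $X$ by $\pp^n$. Put $\mf=j_!\ml_M$ and $\mf'=j_!\ml_{M'}$. Choose $C$ of pure dimension $n$, containing the zero section, on which both are micro-supported. Let $m_a$ and $m'_a$ be the coefficients of a component $C_a$ in $\CC(\mf)$ and $\CC(\mf')$.

Take $F,F_1,u,f$ as in Lemma \ref{cubic}. Let $\mx\subset X\times\A^1$ be the hypersurface $F=tF_1$, with its projections $h:\mx\to X$ and $t:\mx\to\A^1$. The second one is proper. Near $(u,0)$, the map $h$ is an open immersion and $t=f\circ h$. At any other closed point $(v,0)$ of $\mx$ we have $dF(v)\notin C$. So $t$ is smooth there, and no nonzero element of $C_v$ vanishes on the tangent space of the fiber $\{F=0\}$. This means that $(h,t)$ is $C$-transversal at $(v,0)$. Consequently the vanishing cycles of $h^*\mf$ on the fiber $t=0$ are supported at $(u,0)$.

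Put $\mk=Rt_*h^*\mf$. Proper base change and (\ref{Milnor}) give
\[
-\dimtot R\phi_0(\mk,\mathrm{id})=-\dimtot R\phi_u(\mf,f)=m_a\cdot(C_a,df)_u,
\]
where $(C_a,df)_u>0$. The same holds for $\mk'=Rt_*h^*\mf'$ and $m'_a$. For a variety $T$ over $\A^1$, we have
\[
\chi_c(T,\mk)=\chi_c(T\times_{\A^1}\mx\times_XU,\ \ml_M),
\]
and similarly for $\mk'$. By Corollary \ref{euler}.1, the hypothesis of Lemma \ref{line} is satisfied. Hence $m_a=m'_a$.
\end{proof}

\section{Artin induction and the proof of Theorem \ref{main}}\label{proof}
We first show that the virtual representations $N_g$ of (\ref{Ng}) account for any failure of (\ref{fix}). The argument is a variant of Artin's induction theorem for rational characters \cite[13.1]{Se}. The function $\tau_M$ below is taken from \cite[Lemma 4.1]{SY}; see also \cite[Lemma 1.2]{Y}.

\begin{lem}\label{artin}
Let $G$ be a finite group, and $\Sigma$ a set of $p$-elements which contains $1$ and is stable under $\sigma\mapsto\sigma^p$. Let $M$ and $M'$ be virtual representations over $\Lambda$ and $\Lambda'$ which satisfy (\ref{fix}) for every element of $\Sigma$. Then there are integers $m\ge1$ and $n_g$ such that
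\begin{equation}\label{rel}
mM+\sum_gn_gN_g\sim mM',
\end{equation}
where $g$ runs over the $p$-elements not in $\Sigma$.
\end{lem}
\begin{proof}
For a $p$-element $\sigma$, put
\[
\tau_M(\sigma)=\frac{p\dim M^\sigma-\dim M^{\sigma^p}}{p-1}.
\]
This is additive in $M$ and depends only on the conjugacy class of the subgroup $\langle\sigma\rangle$. We have $\tau_M(1)=\dim M$, so $\tau_M$ determines every $\dim M^\sigma$, by induction on the order of $\sigma$. It is therefore enough to write $\tau_{M'}-\tau_M$, which vanishes on $\Sigma$, as a $\Q$-linear combination of the $\tau_{N_g}$ with $g\notin\Sigma$.

For a finite $G$-set $\Omega$, the number $\dim\Lambda[\Omega]^\sigma$ counts the orbits of $\sigma$. An orbit with more than one element splits into $p$ orbits of $\sigma^p$. Hence $\tau_{\Lambda[\Omega]}(\sigma)$ is the number of fixed points of $\sigma$ in $\Omega$. For a $p$-element $g\ne1$, it follows that
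\[
\tau_{N_g}(\sigma)=\frac{p}{|\langle g\rangle|}\cdot
\#\{s\in G\mid s^{-1}\sigma s\in\langle g\rangle\setminus\langle g^p\rangle\}.
\]
The set $\langle g\rangle\setminus\langle g^p\rangle$ consists of the generators of $\langle g\rangle$. So $\tau_{N_g}$, viewed as a function on the conjugacy classes of cyclic $p$-subgroups, is a positive multiple of the indicator function of the class of $\langle g\rangle$. Every class on which $\tau_{M'}-\tau_M$ is nonzero is that of some $\langle g\rangle$ with $g\notin\Sigma$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the data of Definition \ref{swr} over $X_{(\bar x)}$. They consist of the partition and, for each stratum $U$, of the $G$-torsor $V$, the identifications of the cohomology sheaves on $U$ with sheaves attached to representations of $G$, the proper scheme $\ov U\supset U$, and the finite $\ov U$-scheme $Y$ with its $G$-action and with $Y\times_{\ov U}U=V$. All of these are of finite presentation, so they descend to an \'etale neighborhood of $\bar x$ \cite[\S8]{ega}. After shrinking the neighborhood, each fixed point scheme $Y^g$ which is empty over $X_{(\bar x)}$ is empty over the neighborhood.

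The image of this neighborhood in $X$ will be $W$. An equality of cycles can be checked after a surjective \'etale base change and an algebraic extension of $k$. We may thus assume that the data are defined over $X$ and that $k$ is algebraically closed; connectedness of the strata and of the coverings is not needed below. We show that $\CC(\mf)=\CC(\mf')$.

Fix a stratum $j:U\to X$, and write $c(N)=\CC(j_!\ml_N)$ for a virtual representation $N$ of its group $G$. By additivity over the strata, it suffices to prove $c(M)=c(M')$. Apply Lemma \ref{artin} to the set $\Sigma$ of $p$-elements with a fixed point on $Y$. From (\ref{rel}) and Proposition \ref{all} we get
\[
m\,c(M)+\sum_gn_g\,c(N_g)=m\,c(M').
\]
The group of cycles is torsion free. So it remains to show that $c(N_g)=0$ for a $p$-element $g$ without fixed points on $Y$.

The quotients $Z=Y/\langle g\rangle$ and $Z'=Y/\langle g^p\rangle$ are finite over $\ov U$, so the morphism $\pi:Z\to X$ is proper. The group $\langle g\rangle/\langle g^p\rangle$, of order $p$, acts freely on $Z'$. Indeed, otherwise we would have $gy=g^{pi}y$ for some $y\in Y(k)$ and some integer $i$. Then $y$ would be fixed by $g^{1-pi}$, which generates $\langle g\rangle$, and hence by $g$. Therefore $q:Z'\to Z$ is finite \'etale of degree $p$.

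Let $\mk$ be the extension by zero of the constant sheaf $\Lambda$ on the open subscheme $V/\langle g\rangle$ of $Z$. Then $q^*\mk$ is the extension by zero of $\Lambda$ on $V/\langle g^p\rangle\subset Z'$. Since $\pi$ is proper, we have
\[
R\pi_*\mk=j_!\ml_{\Lambda[G/\langle g\rangle]},\qquad
R(\pi q)_*q^*\mk=j_!\ml_{\Lambda[G/\langle g^p\rangle]}.
\]
Proposition \ref{mult} gives $c(\Lambda[G/\langle g^p\rangle])=p\cdot c(\Lambda[G/\langle g\rangle])$, that is, $c(N_g)=0$.
\end{proof}

\begin{rem}
In characteristic zero, the identity is taken to be the only $p$-element, and the hypothesis of Theorem \ref{main} already says that $M\sim M'$ on each stratum. The theorem then follows from Proposition \ref{all} alone. The proof of that proposition is unchanged, except that the Swan conductors in Lemma \ref{line} are zero and need no argument.
\end{rem}

\end{document}
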